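\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\renewcommand{\theex}{\Alph{ex}}

\title[Lie's problem in arbitrary dimension and signature]
{Lie's problem on projective vector fields in arbitrary dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector field is projective if its flow preserves unparametrized geodesics. Lie asked in 1882 which metrics admit such a field. We answer this question, near generic points, in every dimension $n\geq3$ and every signature: the metrics with a nonaffine projective vector field form three families. Two of them are given explicitly in coordinates, and one residue formula covers all Jordan types. The third consists of metrics with a parallel null vector field and is constructed from affine vector fields in lower dimension. We also show that if there are two projective vector fields independent modulo affine ones, then all projective vector fields come from affine vector fields of a cone.
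\end{abstract}
\maketitle

\section{Introduction}

This article gives a local description of the pseudo-Riemannian metrics whose geodesics have a nontrivial infinitesimal symmetry.

A vector field on $(M,g)$ is \emph{projective} if its local flow preserves unparametrized geodesics, and \emph{affine} if the flow preserves the Levi-Civita connection. Lie \cite{Lie} asked, for surfaces, which metrics admit a projective vector field and which admit several. The same questions in dimension $n$ go under the name of \emph{Lie's problem}. We regard affine vector fields as its trivial solutions.

For surfaces the problem was solved in \cite{BMM,Mat2}, and the classification was recently completed in \cite{MMS}. For Riemannian metrics with $n\geq3$ the solution goes back to Fubini \cite{Fubini} and Solodovnikov \cite{Sol}. Lorentzian metrics were treated by Aminova \cite{Am}, and three-dimensional metrics of Levi-Civita type by Manno and Vollmer \cite{MV}. Fedorova and Matveev \cite{FM} determined the possible numbers of essential projective vector fields in Riemannian and Lorentzian signature, and Matveev and Rosemann \cite{MR} did so for Einstein metrics.

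In higher signature, the Lie derivative of $g$ along the vector field may have any number of Jordan blocks of any size. To our knowledge, the equations have so far been integrated only for particular Jordan types, see for instance \cite{AK} in dimension five. The work closest to ours is that of Bolsinov, Matveev and Rosemann \cite{BMR}. They split the equations into blocks and treat simple nonconstant eigenvalues as well as blocks of size two and three. We make no assumption on the signature, the Jordan type or the degree of mobility.

We use the following conventions. All objects are smooth, and ``almost every point'' refers to an open dense set. For a metric $h$ and an endomorphism $T$ we write $hT=h(T\cdot,\cdot)$, and scalars are identified with multiples of $\Id$. An endomorphism is a \emph{Hessian} if it equals $\nabla\grad\Psi$ for a function $\Psi$. Eigenvalues may be nonreal. The corresponding blocks then come in conjugate pairs: one has complex coordinates and holomorphic data, the other has the conjugate data, and sums and products run over both.

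\begin{ex}\label{ex:A}
Choose $\kappa,\gamma\in\R$ and a nonempty family of integers $m_i\geq1$ with sum $m\leq n$. Put $q(t)=t^2+\kappa$. For each $i$ take coordinates $\lambda_i,x_{i1},\dots,x_{i,m_i-1}$ and a constant $c_i\in\{0,1\}$, with $c_i=1$ if $m_i=1$. With $t$ as a parameter, set
$$
\chi(t)=\prod_i(t-\lambda_i)^{m_i},\qquad
\omega_i=\frac{c_i\,\d\lambda_i}{t-\lambda_i}+\d\sum_{j=1}^{m_i-1}\frac{x_{ij}}{(t-\lambda_i)^j}.
$$
Let $\Theta_i(t)$ be a nonzero solution, near $\lambda_i$, of
\begin{equation}\label{eq:Theta}
q\,\Theta'=(\gamma-(m+1)t)\,\Theta,
\end{equation}
that is, a constant multiple of $q^{-(m+1)/2}\exp(\gamma\int\d t/q)$. Finally, let $(N,h)$ have dimension $n-m\geq0$ and carry a parallel self-adjoint endomorphism $K$ and a vector field $Y$ with
\begin{equation}\label{eq:const}
\Lie_YK=q(K),\qquad \Lie_Yh=h(\gamma-(m-1)K).
\end{equation}
All such $(h,K,Y)$ are listed in Theorem \ref{thm:const}. Where the $\lambda_i$ are distinct, $q(\lambda_i)\neq0$, and $x_{i,m_i-1}\neq0$ for $m_i\geq2$, we define (with $x_{i,m_i}=0$)
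\begin{align}
g&=\sum_i\Res_{t=\lambda_i}\big(\Theta_i(t)\chi(t)\,\omega_i^2\big)+h\,\chi(K),\label{eq:gA}\\
v&=\sum_i\Big(q(\lambda_i)\partial_{\lambda_i}+\sum_{j=1}^{m_i-1}\big(2j\lambda_ix_{ij}+(j+1)x_{i,j+1}\big)\partial_{x_{ij}}\Big)+Y.\label{eq:vA}
\end{align}
\end{ex}

\begin{ex}\label{ex:B}
For any metric $h$ of dimension $n-2$, let $g=\pm\d x^2\pm\d r^2+r^2h$, with independent signs, and $v=x(x\partial_x+r\partial_r)$.
\end{ex}

\begin{ex}\label{ex:C}
Let $k\geq1$, take coordinates $u_1,\dots,u_k,w_1,\dots,w_k$, and put $p(t)=t^k+u_1t^{k-1}+\dots+u_k$. Let $(N,h)$ have dimension $n-2k$ and carry a parallel self-adjoint $K$ and a vector field $Y$. Suppose there are $\gamma\in\R$, real polynomials $e(t),f(t)$, and a polynomial $\pi_u(t)$ of degree $<k$ depending affinely on $u$, such that
\begin{equation}\label{eq:C}
\begin{gathered}
\Lie_Yh=h(K+\gamma-2e(K)),\\
\Lie_YK-f(K)\ \text{ and }\ (ep-fp'-u_1t^k-\pi_u)(K)\ \text{ are Hessians for all }u.
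\end{gathered}
\end{equation}
Where $p(K)$ is invertible, let
\begin{equation}\label{eq:gC}
g=2\sum_{j=1}^k\d u_j\,\d w_j+h\,p(K)^2 .
\end{equation}
The vector field $v$ is obtained from $Y$ by quadratures, see Section \ref{sec:real}. For instance, the last condition in \eqref{eq:C} can always be met if $e=kt$ and $f=t^2+\kappa$.
\end{ex}

Our main result is that there are no other examples.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n\geq3$ and arbitrary signature. Suppose $g$ admits a projective vector field that is not affine on any open set. Then, in a neighbourhood of almost every point, $g$ is one of the metrics of Examples \ref{ex:A}, \ref{ex:B} and \ref{ex:C}.

Conversely, in each of these examples $v$ is projective and not affine.
\end{thm}

For $m_i=1$, formula \eqref{eq:gA} gives the classical metrics of Levi-Civita type. For one block of size $n=3$ it reads
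$$
g=\Theta(\lambda)(2\theta_1\theta_3+\theta_2^2)+2\Theta'(\lambda)\theta_2\theta_3+\tfrac12\Theta''(\lambda)\theta_3^2,
$$
where $\theta_1=\d x_1+c\,\d\lambda$, $\theta_2=\d x_2+x_1\d\lambda$ and $\theta_3=2x_2\d\lambda$. The same first order equation \eqref{eq:Theta} governs blocks of all sizes. In particular, for $m=n$ the metric is elementary and depends only on finitely many constants.

The factor $N$ in Example \ref{ex:A} also has a residue form. It refines Boubel's description \cite{Boubel} of parallel endomorphisms by taking the vector field into account.

\begin{thm}\label{thm:const}
Near almost every point, a triple $(h,K,Y)$ as in \eqref{eq:const} is a direct product of at most one factor for each root $\rho$ of $q$. Put $\nu=t-\rho$. The factor belonging to $\rho$ has coordinates $z_{\alpha j}$, $0\leq j<k_\alpha$, such that $z_\alpha=\sum_jz_{\alpha j}\nu^j$ satisfies, modulo $\nu^{k_\alpha}$,
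$$
\d z_\alpha\circ K=t\,\d z_\alpha,\qquad Y(z_\alpha)=-q(t)\,\partial_\nu z_\alpha+a_\alpha+b_\alpha\nu
$$
with constant vectors $a,b$, and
\begin{equation}\label{eq:Boubel}
h=\Res_{\nu=0}\sum_{j\geq1}\nu^{-j}z^*\eta_j.
\end{equation}
Here $\eta_j$ is a symmetric $(0,2)$-tensor on the space of variables $y_\alpha$ with $k_\alpha\geq j$, nondegenerate on the span of the $\partial_{y_\alpha}$ with $k_\alpha=j$. The symbol $z^*$ means that we substitute $y_\alpha=z_\alpha$ and expand in $\nu$. The $\eta_j$ solve the triangular system with constant coefficients
\begin{equation}\label{eq:eta}
\big(\partial_a-\gamma+(m+1-2j)\rho\big)\eta_j+(\partial_b+m-j)\eta_{j+1}=0,\qquad j\geq1.
\end{equation}
Conversely, for all such data $K$ is self-adjoint and parallel, and \eqref{eq:const} holds.
\end{thm}

The metrics \eqref{eq:gC} have the parallel null vector fields $\partial_{w_j}$. So for metrics without local parallel null vector fields, Theorems \ref{thm:main} and \ref{thm:const} solve Lie's problem explicitly in coordinates. For the remaining ones, Example \ref{ex:C} reduces it to an affine vector field $Y$ in lower dimension, which we do not bring to a coordinate normal form. The three families overlap, and we do not decide which of their members are isometric.

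\subsection{Application: metrics with several projective vector fields}

The projective vector fields of the sphere are induced by linear vector fields of the ambient space. Accordingly, we say that $v$ is of \emph{Beltrami type} if it is the projection of an affine vector field of one of the cones
$$
\d r^2+c\,r^2g\quad(c\in\R\setminus\{0\}),\qquad\qquad 2\,\d r\,\d s+r^2g.
$$
The first cone underlies the counts in \cite{FM,MR}. The next result describes the vector fields themselves and addresses Lie's second question.

\begin{thm}\label{thm:fields}
Let $(M,g)$ have dimension $n\geq3$ and arbitrary signature.
\begin{enumerate}
\item Let $v$ be projective and not affine on any open set. Near almost every point, $v$ is of Beltrami type or differs by an affine vector field from the vector field of Example \ref{ex:A} or \ref{ex:C}.
\item Suppose there are two projective vector fields no nontrivial linear combination of which is affine on an open set. Then every projective vector field is of Beltrami type near almost every point.
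\end{enumerate}
\end{thm}

\subsection{Organisation of the article}

Section \ref{sec:basic} collects the known results that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, which begins with an outline. Theorems \ref{thm:const} and \ref{thm:fields} are proved in Section \ref{sec:rest}.

\section{Basic formulas}\label{sec:basic}

For vectors $X,Y$ let $X\otimes Y$ be the endomorphism $Z\mapsto g(Y,Z)X$. Put $X\odot Y=X\otimes Y+Y\otimes X$ and $X\wedge Y=X\otimes Y-Y\otimes X$. A self-adjoint $L$ is \emph{compatible} with $g$ if
\begin{equation}\label{eq:main}
\nabla_XL=X\odot\Lambda,\qquad\text{where }\Lambda=\grad\tau,\quad\tau=\tfrac12\tr L.
\end{equation}
The solutions form a vector space $\A(g)\ni\Id$, whose dimension $D(g)$ is the \emph{degree of mobility}. It is classical \cite{Sinjukov} that $v$ is projective if and only if
\begin{equation}\label{eq:proj}
\Lie_vg=g(L+\tr L+\gamma_0)
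\end{equation}
with $L\in\A(g)$ and $\gamma_0\in\R$. We may add a constant to $L$ at the cost of changing $\gamma_0$. We have
\begin{equation}\label{eq:conn}
(\Lie_v\nabla)(X,Y)=\d\tau(X)Y+\d\tau(Y)X,
\end{equation}
so $v$ is affine exactly when $\Lambda=0$. Equation \eqref{eq:main} is projectively invariant as an equation on $L\sigma$, where $\sigma=|\det g|^{1/(n+1)}g^{-1}$, see \cite{EM}. Since $\Lie_v\sigma=-(L+\mathrm{const})\sigma$, it follows that
\begin{equation}\label{eq:action}
\Lie_vL'-L'L\in\A(g)\qquad\text{for all }L'\in\A(g).
\end{equation}

\begin{thm}[\cite{BMsplit,BMnormal}]\label{thm:BM}
Let $L$ be compatible with $g$. Near almost every point, $M$ is a product of manifolds $M_0,M_1,\dots$ carrying compatible pairs $(h_i,L_i)$ with disjoint spectra, such that
\begin{equation}\label{eq:split}
L=\bigoplus_iL_i,\qquad g=\sum_ih_i\prod_{j\neq i}\chi_j(L_i),\qquad\chi_j(t)=\det(t-L_j).
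\end{equation}
Here $L_0$ is parallel, and for $i\geq1$ the endomorphism $L_i$ is a single Jordan block whose eigenvalue $\lambda_i$ has $\d\lambda_i\neq0$. Conversely, \eqref{eq:split} turns any compatible pairs with disjoint spectra into a compatible pair.

Moreover, $L$ is compatible with $g\,\phi(L)$ for every function $\phi$ that is analytic and nonzero near the spectrum of $L$ (and real, if the pair is real).
\end{thm}

\begin{thm}[\cite{KM}]\label{thm:KM}
If $M$ is connected, $n\geq3$ and $D(g)\geq3$, there is a constant $B$ such that every $L\in\A(g)$ satisfies, for some function $\mu$,
\begin{equation}\label{eq:ext}
\nabla\Lambda=\mu+BL,\qquad\grad\mu=2B\Lambda.
\end{equation}
\end{thm}

Let $\Par$ denote the space of parallel vector fields and also the distribution it spans. Let $\Sa$ be the algebra generated by the parallel self-adjoint endomorphisms. The following observation is essentially taken from \cite{Boubel}.

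\begin{lem}\label{lem:comm}
Let $M$ be simply connected.
\begin{enumerate}
\item If self-adjoint $P,Q$ commute with all curvature operators $R(X,Y)$, then $R(PX,Y)=R(X,PY)=PR(X,Y)$ and $R(X,Y)[P,Q]=0$.
\item All commutators in $\Sa$ lie in $\Par\otimes\Par$. The elements of $\Sa$ of the form $\nabla Z$ form an ideal $\I$, and $\Sa/\I$ is commutative. The self-adjoint elements of $\I$ are the parallel Hessians.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Pair symmetry gives $R(PX,Y)=R(X,PY)$. So $R(PX,Y)Z-PR(X,Y)Z$ is skew in $X,Y$. By the Bianchi identity it is symmetric in $Y,Z$, hence zero. Now compute $R(PX,QY)$ in two ways.

(2) The commutator of two generators is skew, and its image is a parallel distribution annihilated by the curvature. So it lies in $\Par\otimes\Par$. This space is stable under multiplication by $\Sa$ on both sides and consists of endomorphisms of the form $\nabla Z$. Since $S\nabla Z=\nabla(SZ)$ for $S\in\Sa$, the claims follow.
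\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Scheme of the proof}

It suffices to find, inside any open set, a smaller one on which $g$ has the stated form. We therefore take $M$ to be a ball and shrink it whenever convenient. Let $v$ and $L$ satisfy \eqref{eq:proj} with $\Lambda\neq0$. We say that $v$ \emph{preserves a pencil} if, after adding a constant to $L$,
\begin{equation}\label{eq:pencil}
\Lie_vL=q(L),\qquad q(t)=t^2+\kappa.
\end{equation}
By \eqref{eq:action}, this is automatic if $D(g)=2$. In Sections \ref{sec:Jordan} and \ref{sec:pencil} we show that such vector fields are exactly those of Example \ref{ex:A}. The idea is to encode a Jordan block in a closed $1$-form with a pole in the parameter $t$.

If $D(g)\geq3$ we have the system \eqref{eq:ext}. Section \ref{sec:cones} treats the case $B\neq0$ and the case when $g$ is a cone. Section \ref{sec:null} treats what is left. There we replace $v$ by a projective vector field that preserves a certain null foliation, and this leads to Example \ref{ex:C}. Section \ref{sec:real} proves the converse.

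\subsection{Jordan blocks with nonconstant eigenvalue}\label{sec:Jordan}

Let $h$ be a real or holomorphic metric in dimension $\ell$. Let $L=\lambda+J$ be self-adjoint, where $J$ is a single nilpotent Jordan block and $\d\lambda\neq0$. After changing the sign of $h$ if necessary, there is a vector field $\zeta$ such that the frame $\zeta_j=J^j\zeta$, $0\leq j<\ell$, satisfies $h(\zeta_i,\zeta_j)=\delta_{i+j,\ell-1}$. Put $\nu=t-\lambda$ and
$$
\omega=h\big((t-L)^{-1}\zeta,\cdot\big)=\sum_{j=0}^{\ell-1}\nu^{-j-1}h(\zeta_j,\cdot).
$$
We write $\simeq$ for equality up to terms regular at $t=\lambda$. For every regular $\phi(t)$,
\begin{equation}\label{eq:res}
\omega\circ\phi(L)\simeq\phi(t)\,\omega,\qquad h\,\phi(L)=\Res_{t=\lambda}\big(\phi(t)\nu^\ell\omega^2\big).
\end{equation}
Conversely, any $\omega=\sum_{j=1}^\ell\nu^{-j}\theta_j$ whose coefficients form a coframe defines $h$ and $L$ through \eqref{eq:res}.

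The next lemma is the normal form of \cite{BMnormal} in different coordinates. We include a proof, since we need it in this shape.

\begin{lem}\label{lem:closed}
The pair $(h,L)$ is compatible if and only if $\omega$ is closed for every $t$. This holds if and only if there are coordinates $\lambda,x_1,\dots,x_{\ell-1}$ and a function $c(\lambda)$ with
\begin{equation}\label{eq:omega}
\omega=\frac{c(\lambda)\,\d\lambda}{\nu}+\d\sum_{j=1}^{\ell-1}\frac{x_j}{\nu^j}.
\end{equation}
\end{lem}
\begin{proof}
Both compatibility and closedness imply that $\Lambda=\frac\ell2\grad\lambda$ equals $\psi\zeta_{\ell-1}$ for a function $\psi$. In the first case this follows from $\tr(J\nabla_XJ)=0$, in the second from the leading pole of $\d\omega$. We assume it from now on.

A metric connection, possibly with torsion, satisfies \eqref{eq:main} if and only if its skew connection matrices $\Gamma_X$ in the frame $\zeta_j$ obey
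$$
[\Gamma_X,J]=X\odot\Lambda-X(\lambda).
$$
The centralizer of $J$ consists of the polynomials in $J$. So $[\cdot,J]$ maps the skew endomorphisms bijectively onto the self-adjoint ones that are trace-orthogonal to all powers of $J$. The right-hand side is of this kind, hence there is exactly one such connection $\nabla$.

For $j\geq1$ we have $\Gamma_{\zeta_j}=\Lambda\wedge\zeta_{j-1}$. For $X=\zeta_0$ the right-hand side is diagonal, so $\Gamma_{\zeta_0}$ lowers the index of each $\zeta_j$ by one and kills $\zeta_0$. Thus $\nabla_{\zeta_j}\zeta=-\psi\zeta_{j-1}$, where $\zeta_{-1}=0$. Put $D_i=\nabla(L^i\zeta)$. Then $D_0$ is self-adjoint, and \eqref{eq:main} gives
$$
D_1=\lambda D_0+\zeta\odot\Lambda,\qquad
D_{i+2}=LD_{i+1}+D_{i+1}L-LD_iL-h(\Lambda,L^i\zeta)L+h(\Lambda,L^{i+1}\zeta).
$$
So all $D_i$ are self-adjoint and $\nabla\omega$ is symmetric. Consequently $\d\omega$ is the torsion of $\nabla$ composed with $\omega$. This proves the first claim.

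If $\omega$ is closed, its leading coefficient is a multiple of $\d\lambda$. Subtracting $\d(x_{\ell-1}\nu^{1-\ell})$ for a suitable function $x_{\ell-1}$ therefore lowers the order of the pole. Repeating this, we arrive at a closed form $c\,\d\lambda/\nu$, so $c=c(\lambda)$. The functions $\lambda,x_j$ are coordinates because their differentials span the coefficients of $\omega$. The converse is clear.
\end{proof}

\begin{lem}\label{lem:block}
Let $\omega$ be given by \eqref{eq:omega}. A vector field $v$ satisfies
\begin{equation}\label{eq:block}
\Lie_vL=q(L),\qquad\Lie_vh=h\big((\ell+2)L+\ell\lambda\big)
\end{equation}
if and only if $c$ is constant, $v(\lambda)=q(\lambda)$ and $v(x_j)=2j\lambda x_j+(j+1)x_{j+1}$, where $x_\ell=0$.
\end{lem}
\begin{proof}
Both conditions include $v(\lambda)=q(\lambda)$, which we assume. Let a dot denote $\Lie_v+q(t)\partial_t$, so that $\dot\nu=\nu(t+\lambda)$. We first show that \eqref{eq:block} is equivalent to $\dot\omega\simeq0$.

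Differentiating $\omega\circ(t-L)\simeq0$ gives
$$
\dot\omega\circ(t-L)\simeq\omega\circ(\Lie_vL-q(L)).
$$
So $\dot\omega\simeq0$ implies the first equation of \eqref{eq:block}. Now suppose that this equation holds. Then the principal part of $\dot\omega$, composed with $t-L$, is independent of $t$. As $\zeta$ is cyclic, it equals $h(\beta(L)\zeta,\cdot)$ for a polynomial $\beta$ whose coefficients are functions. Thus $\dot\omega\simeq\beta(t)\omega$. Since $\Lie_v\Res F=\Res(\dot F+q'F)$, formula \eqref{eq:res} yields
$$
\Lie_vh=h\big(\ell(L+\lambda)+2\beta(L)+2L\big).
$$
The second equation of \eqref{eq:block} therefore says that $\beta(L)=0$, that is, $\dot\omega\simeq0$.

From \eqref{eq:omega} we compute
$$
\dot\omega\simeq\frac{q(\lambda)c'(\lambda)\,\d\lambda}{\nu}+\d\sum_{j=1}^{\ell-1}\frac{v(x_j)-2j\lambda x_j-(j+1)x_{j+1}}{\nu^j}.
$$
Going down from the leading pole, we see that this is regular exactly when all numerators vanish.
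\end{proof}

\subsection{The case when $v$ preserves a pencil}\label{sec:pencil}

\begin{prop}\label{prop:pencil}
Near almost every point, the pairs $(g,v)$ in which $v$ is projective, nonaffine and preserves a pencil are exactly those of Example \ref{ex:A}.
\end{prop}
\begin{proof}
We split the equations as in \cite{BMR}. Apply Theorem \ref{thm:BM} and write $(M_0,h_0,L_0)=(N,h,K)$, $m_i=\dim M_i$ and $m=n-m_0$. By \eqref{eq:pencil}, the flow of $v$ takes $L$ to fractional linear functions of $L$. It therefore preserves the complexified generalized eigenspaces. Hence $v=\sum v_i$ with $v_i$ a vector field on $M_i$, holomorphic if $\lambda_i$ is not real.

Equation \eqref{eq:pencil} becomes $\Lie_{v_i}L_i=q(L_i)$. It implies that the eigenvalues of $K$ are roots of $q$, and that
$$
(v+q(t)\partial_t)\chi_j=(m_jt+\tr L_j)\chi_j.
$$
In view of \eqref{eq:split}, equation \eqref{eq:proj} is then equivalent to
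\begin{equation}\label{eq:hi}
\Lie_{v_i}h_i=h_i\big((1-n+m_i)L_i+\tr L_i+\gamma_0\big)\qquad\text{for all }i.
\end{equation}
For $i=0$ we get \eqref{eq:const}, with $Y=v_0$ and $\gamma=\gamma_0+\tr K$.

For $i\geq1$ we may assume $q(\lambda_i)\neq0$. Choose a nonzero solution $\Theta_i$ of \eqref{eq:Theta} and put $\hat h_i=h_i\,\chi_0(L_i)\Theta_i(L_i)^{-1}$. By Theorem \ref{thm:BM}, $L_i$ is compatible with $\hat h_i$, and \eqref{eq:hi} turns into
$$
\Lie_{v_i}\hat h_i=\hat h_i\big((m_i+2)L_i+m_i\lambda_i\big).
$$
For a suitable sign of $\Theta_i$, Lemmas \ref{lem:closed} and \ref{lem:block} apply to $\hat h_i$. Rescaling $\Theta_i$ makes the constant $c$ equal to $0$ or $1$. Now \eqref{eq:split} and \eqref{eq:res} give \eqref{eq:gA}, and Lemma \ref{lem:block} gives \eqref{eq:vA}.

Every step can be reversed. So in Example \ref{ex:A} we obtain a compatible $L$ with nonconstant trace that satisfies \eqref{eq:proj} and \eqref{eq:pencil}.
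\end{proof}

\subsection{The case $B\neq0$ and the case of cones}\label{sec:cones}

From now on $D(g)\geq3$.

Let $B\neq0$ and rescale $g$ so that $B=-1$. By \cite{FM} (see also \cite[Section 3.2]{MR}), the solutions of \eqref{eq:main} and \eqref{eq:ext} correspond bijectively to the parallel self-adjoint endomorphisms $T$ of $\d r^2+r^2g$. Along $r=1$, on $TM\oplus\R\partial_r$, the correspondence is
\begin{equation}\label{eq:T}
T=\begin{pmatrix}L&-\Lambda\\-\d\tau&\mu\end{pmatrix}.
\end{equation}
Our $T$ is not scalar. So $\R[T]$ contains a nontrivial idempotent, or a nonzero element of square zero, or is isomorphic to $\mathbb C$. We may thus replace $T$ by a nonscalar polynomial in $T$ whose square is a constant $-\kappa$. The new solution has $\Lambda\not\equiv0$ and $L^2+\Lambda\otimes\Lambda=-\kappa$. By \eqref{eq:ext}, the field $v=-\Lambda/2$ satisfies \eqref{eq:proj} and $\Lie_vL=-\Lambda\otimes\Lambda=q(L)$. So $g$ belongs to Example \ref{ex:A}.

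Now let $B=0$. Then $\mu$ is constant. It vanishes for the solution $L$ belonging to $v$. Indeed, \eqref{eq:main} and \eqref{eq:conn} give
$$
\nabla\d(v\tau)=\mu\Lie_vg+2\d\tau^2,\qquad
\nabla\d(\tfrac12\tr L^2)=2\mu\,gL+2\d\tau^2+2g(\Lambda,\Lambda)g.
$$
By \eqref{eq:ext}, applied to $\Lie_vL-L^2\in\A(g)$, the difference of these tensors is proportional to $g$. So $\mu L$ is scalar. Since a scalar solution of \eqref{eq:main} has $\Lambda=0$, we get $\mu=0$. Thus $\Lambda$ is parallel.

Suppose that $g$ is a \emph{cone}, by which we mean that there is a vector field $\xi$ with $\nabla\xi=\Id$. Then $v'=g(\Lambda,\xi)\xi$ satisfies \eqref{eq:proj} with $L'=\Lambda\odot\xi\in\A(g)$. If $\Lambda$ is null, then
$$
\Lie_{v'}L'=g(\Lambda,\xi)L'+g(\xi,\xi)\Lambda\otimes\Lambda=L'^2,
$$
and $g$ belongs to Example \ref{ex:A}. If $\Lambda$ is not null, then $g=\pm\d x^2+g_0$. The component $\xi_0$ of $\xi$ along the second factor has $\nabla\xi_0=\Id$ there. Near points where $\xi_0$ is not null we have $g_0=\pm\d r^2+r^2h$, which is Example \ref{ex:B}.

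We record a criterion for lifting $v$ to the second cone of the introduction.

\begin{lem}\label{lem:lift}
The metric $\tilde g=2\d r\,\d s+r^2g$ has the parallel vector field $\partial_s$, and $\tilde\xi=r\partial_r+s\partial_s$ satisfies $\tilde\nabla\tilde\xi=\Id$. The vector fields commuting with $\partial_s$ and $\tilde\xi$ are
$$
Z=v-r\tau\partial_r+r\Psi\partial_s,
$$
where $v,\tau,\Psi$ are defined on $M$. Such a $Z$ is affine if and only if \eqref{eq:conn} holds, $\nabla\d\tau=0$, and $\nabla\d\Psi=\Lie_vg-\tau g$.
\end{lem}
\begin{proof}
The first two statements are immediate. The geodesic equations of $\tilde g$ are
$$
\nabla_{\dot x}\dot x=-2(\dot r/r)\dot x,\qquad\ddot r=0,\qquad\ddot s=r\,g(\dot x,\dot x).
$$
For a function $a$ on $M$, the second derivative of $ra$ along a geodesic is therefore $r\nabla\d a(\dot x,\dot x)$. Linearizing the three equations along $Z$ gives the three conditions.
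\end{proof}

\subsection{The case when $B=0$ and $g$ is not a cone}\label{sec:null}

We may now assume that $B=0$ and that no open subset of $M$ is a cone. Then the vector field $\Lambda'$ of every $L'\in\A(g)$ is parallel, so $L'$ commutes with the curvature operators. Call a function $a$ \emph{affine} if $\grad a$ is parallel, and put
$$
L'[a]=L'\grad a-a\Lambda'.
$$
By \eqref{eq:main}, $\nabla L'[a]=g(\Lambda',\grad a)\Id$. As $g$ is not a cone, we conclude that
\begin{equation}\label{eq:perp}
\Lambda'\perp\Par\qquad\text{and}\qquad L'[a]\in\Par.
\end{equation}
In particular $L'$ preserves the distribution $\Par$. The Lorentzian case of the next lemma is in \cite{FM}.

\begin{lem}\label{lem:model}
Let $L\in\A(g)$ have $\Lambda\neq0$. Near almost every point, $g$ has the form \eqref{eq:gC} and $L$ is the direct sum of $K$ and an endomorphism of the first factor. Here $p(t)=\prod(t-\lambda_i)$, the product being over the distinct nonconstant eigenvalues of $L$, and $\tr L=\tr K-2u_1$. The functions $u_j$ are affine, and
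\begin{equation}\label{eq:Lp}
L[p(t)]=t\grad p(t).
\end{equation}
\end{lem}
\begin{proof}
Let $\D$ be the distribution spanned by all $L^j\Lambda$. By Section \ref{sec:Jordan}, $\grad\lambda_i$ is an eigenvector with eigenvalue $\lambda_i$. Since $2\Lambda=\sum m_i\grad\lambda_i$, these gradients span $\D$. By \eqref{eq:perp}, $\D$ is parallel and totally isotropic. By \eqref{eq:main}, $L$ induces a parallel endomorphism of $\D^\perp/\D$, whose eigenvalues are thus constant. On $\D$ and on $TM/\D^\perp$ the characteristic polynomial is $p$. Hence all $m_i$ equal $2$, and
$$
(t-L)\grad p(t)=-p(t)\Lambda.
$$
Comparing coefficients gives $\grad u_1=-\Lambda$ and $\grad u_{j+1}=L[u_j]$. So the $u_j$ are affine and \eqref{eq:Lp} holds.

Theorem \ref{thm:BM} gives $g=g_1+h\,p(K)^2$, where $g_1$ is a metric on a totally geodesic factor of dimension $2k$. On this factor $L$ has one Jordan block for each eigenvalue, so every endomorphism commuting with it is self-adjoint. The curvature operators of $g_1$ commute with $L$ and are skew. Hence $g_1$ is flat, and the $u_j$ can be completed to coordinates with $g_1=2\sum\d u_j\d w_j$.
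\end{proof}

Note that $\D$ is spanned by the fields $\grad u_j=\partial_{w_j}$.

\begin{lem}\label{lem:dich}
In the situation of Lemma \ref{lem:model}, one of the following holds:
\begin{enumerate}
\item[(a)] $L+\tau+c$ is a Hessian for some constant $c$.
\item[(b)] Every $L'\in\A(g)$ equals $\alpha L+\beta+S$, where $\alpha,\beta\in\R$, $S$ is parallel and $S\D=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $L'\in\A(g)$ consider the parallel fields $V_t=\grad p(t)$ and $W_t=L'[p(t)]$. Both are polynomial in $t$. The coefficients of $V_t$, which has degree $k-1$, are linearly independent, and $W_t$ has degree at most $k$. So if $V_t\wedge W_t=0$ for all $t$, then $W_t=(\alpha t+\beta)V_t$. By \eqref{eq:Lp}, $S=L'-\alpha L-\beta$ then has $S[1]=S[u_j]=0$. This says that $S$ is parallel and $S\D=0$.

If (b) fails, there is thus an $L'$ such that $V_t$ and $W_t$ are independent for all large $t$. Fix such a $t$ and put $G=(t-L)^{-1}$, $C_t=G/p(t)$ and $\Omega=[G,L']$. From \eqref{eq:main} we get $\nabla_XG=-V_t\odot C_tX$. It follows that $(\nabla_XC_t)Y$ is symmetric in $X,Y$, and that
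$$
\nabla_X\Omega=W_t\wedge C_tX+G\Lambda'\wedge X-V_t\wedge L'C_tX.
$$
By \eqref{eq:perp}, $G\Lambda'$ is a section of $\Par$ that is parallel modulo $V_t$. In a basis $P_1=W_t$, $P_2=V_t$, $P_3,\dots$ of $\Par$ we therefore have
\begin{equation}\label{eq:Omega}
\nabla_X\Omega=\sum_iP_i\wedge E_iX,\qquad E_1=C_t+\mathrm{const},
\end{equation}
with certain endomorphisms $E_i$.

By \eqref{eq:Omega}, the distribution $\Par+\Omega\Par^\perp$ is parallel. By Lemma \ref{lem:comm}, the curvature annihilates it, so it equals $\Par$. Hence $\Omega=\sum P_i\wedge Z_i$ for some vector fields $Z_i$, and $R(X,Y)\Omega=0$ gives $R(X,Y)Z_i=0$. Comparing with \eqref{eq:Omega}, we find
$$
\nabla_XZ_1-E_1X=\sum_i\epsilon_i(X)P_i
$$
for some $1$-forms $\epsilon_i$. The exterior covariant derivative of the left-hand side vanishes. So the $\epsilon_i$ are exact and can be absorbed into $Z_1$. Then $E_1=\nabla Z_1$.

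The endomorphisms of the form $\nabla Z+\mathrm{const}$ form a closed subspace in the $C^\infty$ topology, because $Z$ is recovered by integration along curves from the endomorphism and finitely many constants. We have shown that this subspace contains $t^{k+2}C_t-t$ for all large $t$. The limit as $t\to\infty$ is $L-u_1$, and (a) follows.
\end{proof}

Call a nonaffine projective vector field $v$ \emph{adapted} if the functions $v(u_j)$ depend only on $u_1,\dots,u_k$. Here the $u_j$ are defined by the solution $L$ that belongs to $v$.

\begin{lem}\label{lem:adapted}
Let $L$ belong to $v$. In case {\rm(b)}, $v$ is adapted. In case {\rm(a)}, $v$ is of Beltrami type and $g$ has an adapted vector field, possibly different from $v$.
\end{lem}
\begin{proof}
In case (b), $\Lie_vL=L^2+\alpha L+\beta+S$. Let $\Pi_i$ be the spectral projector of $\lambda_i$. Then $\Pi_iS$ preserves the flag $\D\subset\D^\perp$ and induces zero on $\D$, $\D^\perp/\D$ and $TM/\D^\perp$. So $v(\lambda_i)=\frac12\tr(\Pi_i\Lie_vL)=\lambda_i^2+\alpha\lambda_i+\beta$, and $v$ is adapted.

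In case (a), let $\mathfrak z$ be the space of affine vector fields of $\tilde g$ that commute with $\partial_s$ and $\tilde\xi$. By Lemma \ref{lem:lift}, with $\tau$ shifted by a constant, $v$ lifts to $\mathfrak z$. Every element of $\mathfrak z$ projects to a projective vector field.

A parallel vector field of $\tilde g$ is the gradient of its scalar product with $\tilde\xi$. This function has the form $cs+ra$, where $\nabla\d a=-cg$. Since $g$ is not a cone, $c=0$. So the parallel fields are the $\grad(ra)$ with $a$ affine, and all of them are orthogonal to $\partial_s$. By Lemma \ref{lem:comm}, the annihilator of $\partial_s$ in the algebra $\Sa$ of $\tilde g$ contains all commutators. It is thus an ideal with commutative quotient $\bar\Sa$.

For $Z\in\mathfrak z$ define $T_Z\in\Sa$ by $\Lie_Z\tilde g=\tilde gT_Z$. Then
\begin{equation}\label{eq:gradZ}
\grad(Z\phi)=T_Z\grad\phi+[Z,\grad\phi]
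\end{equation}
for every function $\phi$. Taking $\phi=r$ gives $T_Z\partial_s=-\grad(r\tau)$. So the projection of $Z$ is nonaffine exactly when the class $\bar T_Z\in\bar\Sa$ is not scalar.

Let $S$ be parallel and self-adjoint. Affine fields are characterized by $\tilde\nabla^2_{X,Y}Z=\tilde R(X,Z)Y$, so $SZ$ is affine by Lemma \ref{lem:comm}. It lies in $\mathfrak z$, since the commutation relations read $\tilde\nabla_{\partial_s}Z=0$ and $\tilde\nabla_{\tilde\xi}Z=Z$. From $\Lie_ZS=[S,\tilde\nabla Z]$ we get $T_{SZ}=T_ZS+\Lie_ZS$. Hence $\Lie_Z$ preserves $\Sa$ and induces a derivation $\delta_Z$ of $\bar\Sa$, and
\begin{equation}\label{eq:module}
\bar T_{SZ}=\bar S\,\bar T_Z+\delta_Z\bar S,\qquad\delta_{SZ}=\bar S\,\delta_Z.
\end{equation}

Start with the lift $Z$ of $v$, and let $S\in\R[T_Z]$ be the nilpotent part of $T_Z$. If $\bar T_{SZ}$ is not scalar, replace $Z$ by $SZ$ and repeat. By \eqref{eq:module}, several steps have the same effect on $(\bar T,\delta)$ as one step with the product of the classes $\bar S$. Sufficiently long products of nilpotent elements of $\bar\Sa$ vanish, so the process stops. We end with a field $Z$ such that $\bar T_Z$ is not scalar but $\bar T_{SZ}$ is. Write $T=T_Z$. Derivations of a commutative algebra kill semisimple elements, so
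$$
\delta_Z\bar T=\delta_Z\bar S=\bar T_{SZ}-\bar S\,\bar T\in\R[\bar T].
$$
Therefore $[Z,\cdot]$ preserves the space $\R[T]\partial_s$.

Let $v$ now denote the projection of $Z$, and let $gL=\Lie_vg-2\tau g$. Then
$$
\tilde gT=-2\d(r\tau)\,\d s+2\d r\,\d(r\Psi)+r^2gL.
$$
For affine $a$ this gives $T\grad(ra)=\grad(ra')$ with $\grad a'=L[a]$. By \eqref{eq:Lp}, $\R[T]\partial_s$ is spanned by the gradients of $r,ru_1,\dots,ru_k$. By \eqref{eq:gradZ}, $Z$ preserves the span of these functions. So $v(u_j)-\tau u_j$ is an affine function of $u$, and $v$ is adapted.
\end{proof}

\begin{prop}\label{prop:C}
If $v$ is adapted, then the factor $(N,h,K)$ of Lemma \ref{lem:model} carries a vector field $Y$ satisfying \eqref{eq:C}.
\end{prop}
\begin{proof}
Normalize $L$ so that $\gamma_0=0$. The field $v$ preserves $\D^\perp$, and hence, by \eqref{eq:proj}, also $\D$. So $v=U+\sum W_j\partial_{w_j}+Y_u$, where $U$ is a vector field in the variables $u$ and $Y_u$ is a vector field on $N$ depending on $u$. Put $A=p(K)$. The components of \eqref{eq:proj} along $N$ and its mixed components give
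\begin{equation}\label{eq:comp}
\Lie_{Y_u}(hA^2)+2hA\,U(A)=hA^2(K+\tr K-2u_1),\qquad hA^2(\partial_{u_j}Y_u,\cdot)=-\d_NW_j.
\end{equation}
Let $\equiv$ denote equality in the commutative algebra $\Sa/\I$ of $(N,h)$.

The metric $hA^2$ has the same connection as $h$, so $Y_u$ is affine by the first equation. Thus $h^{-1}\Lie_{Y_u}h$ and $h^{-1}\Lie_{Y_u}(hK)$ lie in $\Sa$, and so does $\Lie_{Y_u}K$. By the second equation, the affine field $Y'=\partial_{u_j}Y_u$ is a gradient for $hA^2$. Hence $\nabla Y'=\frac12(hA^2)^{-1}\Lie_{Y'}(hA^2)$ lies in $\I$, and so does its $h$-adjoint $A^2(\nabla Y')A^{-2}$. It follows that the classes of
$$
E=\tfrac12\big(K+\tr K-h^{-1}\Lie_{Y_u}h\big),\qquad F=\Lie_{Y_u}K
$$
do not depend on $u$. The first equation of \eqref{eq:comp} becomes
$$
E\,p(K)-F\,p'(K)-u_1K^k\equiv U(A)+u_1(A-K^k).
$$
The right-hand side is a polynomial in $K$ of degree $<k$. The left-hand side is affine in $u$. So it is congruent, for all $u$, to $\pi_u(K)$ with $\pi_u$ as in Example \ref{ex:C}. The coefficients of $u_k$ and $u_{k-1}$ (where $u_0=1$) show that $E\equiv e(K)$ and $F\equiv f(K)$ for some polynomials $e,f$.

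Fix $u$. Then $E-e(K)$ is the Hessian of a function $\Psi$, and $Y=Y_u+\grad\Psi$ satisfies the first line of \eqref{eq:C} with $\gamma=\tr K$. This line implies that $\Lie_YK$ is self-adjoint. Since $\Lie_YK\equiv F$, the second line follows from Lemma \ref{lem:comm}.
\end{proof}

This proves the first part of Theorem \ref{thm:main}.

\subsection{Realization of the three families}\label{sec:real}

Example \ref{ex:A} is covered by Proposition \ref{prop:pencil}. In Example \ref{ex:B}, $v$ is the field $g(\Lambda,\xi)\xi$ of Section \ref{sec:cones}, with $\Lambda=\grad x$. It remains to construct $v$ in Example \ref{ex:C}.

Let $\xi$ be the Euler field of $\R^{2k}$ and $g_1=2\sum\d u_j\d w_j$. Define $J$ by $g_1J=2\sum_{j<k}\d u_{j+1}\d w_j$ and put $L_1=J-\xi\odot\partial_{w_1}$. Then $L_1$ is compatible with $g_1$. It acts on the span of the $\partial_{w_j}$ as a companion matrix of $p$, so its characteristic polynomial is $p^2$. By Theorem \ref{thm:BM}, $L=L_1\oplus K$ is compatible with \eqref{eq:gC}.

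Let $U_0$ be the affine vector field in the variables $u$ with $U_0(p)=\pi_u$. Its cotangent lift $\hat U_0$, with the $w_j$ as momenta, is a Killing field of $g_1$. With $w_0=0$, the field
$$
v_1=-u_1\xi+\hat U_0+\sum_{j=1}^k(w_{j-1}+\gamma w_j)\partial_{w_j}
$$
satisfies $\Lie_{v_1}g_1=g_1(L_1-2u_1+\gamma)$ and $v_1(p)=u_1t^k+\pi_u-u_1p$. Put $u_0=1$, $A_j=K^{k-j}$, $A=p(K)$ and
$$
H=\sum_{j=0}^ku_jH_j=\Lie_YA-e(K)A+u_1K^k+\pi_u(K).
$$
The first line of \eqref{eq:C} gives
$$
\Lie_{v_1+Y}\,g=g(L-2u_1+\gamma)+h(AH+HA).
$$
We remove the last term. By the second line of \eqref{eq:C} and Lemma \ref{lem:comm}, each $H_j$ is the Hessian of a function $\Psi_j$ on $N$. Since $H_j-\Lie_YA_j$ is a polynomial in $K$, differentiating $[A_i,A_j]=0$ gives $[A_i,H_j]=[A_j,H_i]$. So $A_iH_j-A_jH_i$ is self-adjoint, and there are functions $W_{ij}=-W_{ji}$ on $N$ with
$$
\grad W_{ij}=A_i\grad\Psi_j-A_j\grad\Psi_i,
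$$
all gradients being taken with respect to $h$. Let
$$
Z=A^{-1}\sum_{j=0}^ku_j\grad\Psi_j+\sum_{i=1}^k\sum_{j=0}^ku_jW_{ij}\,\partial_{w_i}.
$$
The component of $\Lie_Zg$ along $N$ is $h(AH+HA)$. The mixed components vanish by the choice of the $W_{ij}$, and the $\d u_i\d u_j$-components vanish by their skew-symmetry. Hence $v=v_1+Y-Z$ satisfies \eqref{eq:proj} with $\d\tau=-\d u_1\neq0$. This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorems \ref{thm:const} and \ref{thm:fields}}\label{sec:rest}

\subsection{The factor with constant eigenvalues}

The eigenvalues of $K$ are roots of $q$. Its generalized eigenspaces are parallel, nondegenerate and preserved by $Y$, so $(h,K,Y)$ splits accordingly. For a pair of nonreal roots the data are holomorphic. We may thus assume that $K-\rho$ is nilpotent, with Jordan blocks of sizes $k_\alpha$.

Let $\F_l$ be the space of functions of the variables $y_\alpha$ with $k_\alpha\geq l$. We use the following results of Boubel \cite{Boubel}.
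\begin{itemize}
\item There are coordinates with $\d z_\alpha\circ K=t\,\d z_\alpha$ modulo $\nu^{k_\alpha}$.
\item A function $F$ with values in polynomials modulo $\nu^k$ satisfies $\d F\circ K=t\,\d F$ if and only if $F=\sum_{j<k}\nu^jF_j(z)$ with $F_j\in\F_{k-j}$. Such functions are called \emph{nilomorphic}.
\item The metrics for which $K$ is self-adjoint and parallel are those of the form \eqref{eq:Boubel}. The tensor $\eta=\sum\nu^{-j}\eta_j$ is determined by $h$.
\end{itemize}

Let a dot denote $\Lie_Y+q(t)\partial_t$. Differentiating $\d z_\alpha\circ(t-K)=0$ shows that $\Lie_YK=q(K)$ holds exactly when all $\dot z_\alpha$ are nilomorphic. Thus $\dot z=Z(z)$ for a vector field $Z=\sum\nu^iZ_i$ in the variables $y$, where $Z_i\F_l\subset\F_{l-i}$ for $i<l$. Differentiating the residue as in Lemma \ref{lem:block}, we see that the second equation of \eqref{eq:const} means that
\begin{equation}\label{eq:etaZ}
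q\,\partial_\nu\eta+\Lie_Z\eta-(\gamma-(m+1)t)\eta\quad\text{is regular at }\nu=0.
\end{equation}
Here $q=2\rho\nu+\nu^2$. For $Z=\partial_a+\nu\partial_b$, condition \eqref{eq:etaZ} is \eqref{eq:eta}. So it remains to bring $Z$ to this form.

For each $\alpha$, with $k=k_\alpha$, we seek a nilomorphic $F$ with $\dot F=a_\alpha+b_\alpha\nu$ modulo $\nu^k$. If the leading terms $F_0$ of these functions are coordinates in the variables $y$, the functions can serve as new $z_\alpha$. The equations are
\begin{equation}\label{eq:F}
(Z_0+2\rho j)F_j+(Z_1+j-1)F_{j-1}+\sum_{i\geq2}Z_iF_{j-i}=a_\alpha\delta_{j0}+b_\alpha\delta_{j1},\qquad0\leq j<k.
\end{equation}
Let $l_0$ be the largest $l$ with $Z_0\F_l\neq0$, and $l_0=0$ if there is none. Since $Z_0$ preserves every $\F_l$, near almost every point we can choose coordinates $y_\alpha\in\F_{k_\alpha}$ in which $Z_0$ is a constant field $\partial_a$. We take $F_0=y_\alpha$. The operator $Z_0+c$ maps $\F_l$ onto itself if $c\neq0$ or $l\leq l_0$. So for $j\geq1$ the $j$-th equation can be solved for $F_j$ whenever $\rho\neq0$ or $k-j\leq l_0$.

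There remain the equations with $\rho=0$ and $1\leq j<k-l_0$. If they occur, the leading pole in \eqref{eq:etaZ} gives $\gamma=0$. Insert $\partial_{y_\beta}$ with $k_\beta>l_0$ into \eqref{eq:etaZ} and multiply by $\nu^{k_\beta-1}$. The form $\eta(\partial_{y_\beta},\cdot)$ has a pole of order $k_\beta$, and $\Lie_{Z_0}$ kills its leading coefficient. So $\nu^{k_\beta-1}\eta(\partial_{y_\beta}Z,\cdot)$ is regular. As $h$ is nondegenerate, $\nu^{k_\beta-1}\partial_{y_\beta}Z(y_\alpha)$ vanishes modulo $\nu^{k_\alpha}$ for all $\alpha$. This gives the sharper inclusion
$$
Z_i\F_l\subset\F_{l-i+1}\qquad\text{for }i\geq1,\ l-i>l_0.
$$
In particular $Z_1$ preserves $\F_l$ for $l\geq l_0+2$. Near almost every point we can therefore choose the $y_\alpha$ with $k_\alpha\geq l_0+2$ so that $Z_1y_\alpha=b_\alpha$ is constant. This leaves $Z_0$ unchanged and solves \eqref{eq:F} for $j=1$.

For $2\leq j<k-l_0$ the term $Z_0F_j$ vanishes and the sum in \eqref{eq:F} lies in $\F_{k-j+1}$. The operator $Z_1+j-1$ maps this space onto itself, so we can solve for $F_{j-1}$. The coefficient $F_{k-l_0-1}$ is arbitrary, and the later ones are found as above. This proves Theorem \ref{thm:const}.

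\subsection{The vector fields}

To prove Theorem \ref{thm:fields}(1) we go through the cases of Section \ref{sec:proof}, this time keeping $v$ fixed. If $D(g)=2$, Proposition \ref{prop:pencil} applies. So let $D(g)\geq3$.

Let $B\neq0$, normalized to $-1$. The affine field $T(r\partial_r)$ of the cone, with $T$ as in \eqref{eq:T}, projects to $-\Lambda$. By \eqref{eq:proj} and \eqref{eq:ext}, $X=v+\Lambda/2$ satisfies $\Lie_Xg=cg$ with $c$ constant. Apply $\Lie_X$ to $\nabla\d\tau=\mu g-gL$ and compare with \eqref{eq:ext} for $\Lie_XL\in\A(g)$. We find that $cL$ is scalar, so $c=0$. Thus $X$ is a Killing field. It lifts to the cone, and $v$ is of Beltrami type.

Let $B=0$ and let $g$ be a cone. Shift $\tau$ so that $\tau=g(\Lambda,\xi)$. Then $v-\tau\xi$ is affine, so $S=\Lie_{v-\tau\xi}\,g$ is parallel, and
$$
\Lie_vg-\tau g=\tfrac12\nabla\d\big(\tau\,g(\xi,\xi)+S(\xi,\xi)\big).
$$
By Lemma \ref{lem:lift}, $v$ is of Beltrami type.

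In the situation of Section \ref{sec:null}, Lemma \ref{lem:adapted} shows that $v$ is of Beltrami type or adapted. If it is adapted, Proposition \ref{prop:C} and Section \ref{sec:real} produce a vector field of Example \ref{ex:C} with the same $\d\tau=-\d u_1$. By \eqref{eq:conn} the difference is affine. This proves (1).

Under the assumption of (2), every open set carries two solutions of \eqref{eq:main} whose fields $\Lambda$ are linearly independent. This excludes $D(g)=2$ and case (b) of Lemma \ref{lem:dich}. In all other cases we have lifted each nonaffine projective vector field to the cone determined by $B$. An affine vector field is a difference of two nonaffine projective ones, so it lifts as well. This proves Theorem \ref{thm:fields}.

\end{document}
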